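# A short proof of the imaginary Ax–Kochen–Ershov principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Hils and Rideau-Kikuchi on imaginaries in finitely ramified henselian fields, and remove all of its hypotheses on the residue field. The proof uses relative quantifier elimination, compactness and linear algebra. We also deduce their elimination of imaginaries for multiplicative valued difference fields.

## 1. Introduction

Let $(K,v)$ be a valued field of characteristic $0$, with valuation ring $\mathcal O$, maximal ideal $\mathfrak m$, residue field $k$ and value group $\Gamma$. For integers $\ell\ge1$ put $R_\ell=\mathcal O/\ell\mathfrak m$.

The field is *finitely ramified* if every interval $[0,v(\ell)]$ is finite. This includes residue characteristic $0$. *Angular components* are compatible homomorphisms $K^\times\to R_\ell^\times$ extending the residue maps on $\mathcal O^\times$. The group $\Gamma$ is *definably complete* if every nonempty definable subset that is bounded above has a supremum.

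A *lattice* is a free $\mathcal O$-submodule $s\subseteq K^n$ of rank $n$. It gives a two-sorted ring-and-module structure $(R_\ell,\ s/\ell\mathfrak ms)$, where $R_\ell$ carries its $\emptyset$-induced structure. The *linear imaginaries* $R^{\rm leq}$ are the sorts
$$\bigsqcup_{s\subseteq K^n} X^{(R_\ell,\ s/\ell\mathfrak ms)},$$
where $X$ is an imaginary sort of the common theory of these structures. (The Appendix discusses a variant of this definition.)

**Theorem 1.** *Let $K$ be a finitely ramified henselian field of characteristic $0$, possibly with angular components, and possibly with extra structure on $\Gamma$ and, separately, on $k$. Suppose that $\Gamma$ is definably complete. Then $K$ weakly eliminates imaginaries in $K\cup\Gamma^{\rm eq}\cup R^{\rm leq}$. That is, every imaginary $e$ is definable over the elements of $\operatorname{acl}(e)$ in these sorts.*

### Previous results

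Haskell, Hrushovski and Macpherson [HHM] proved that algebraically closed valued fields eliminate imaginaries in the *geometric sorts* $\mathcal G$. These are $K$, the sets of lattices, and the sets $\bigsqcup_s s/\mathfrak ms$. Hrushovski [H1] and Johnson [Jo] shortened the proof. The real closed case is due to Mellor [Me], and the $p$-adic case to Hrushovski, Martin and Rideau [HMR].

Hils and Rideau-Kikuchi [HR, Theorem A] proved Theorem 1 under three further hypotheses: $k$ is infinite, is perfect, and eliminates $\exists^\infty$. Rideau-Kikuchi and Vicaría [RKV], building also on [Vi], removed the last hypothesis in residue characteristic $0$ and allowed many more value groups. Their results do not cover mixed characteristic or enriched discrete value groups.

Both proofs have three stages:

1. Construct definable or invariant types of an auxiliary algebraic extension of $K$.
2. Complete them to sufficiently invariant types, by analysing germs and lifting imaginary parameters to the field.
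3. Classify the imaginaries of the leading-term sequence.

### What is new

Proposition 3 below replaces the first two stages. It treats only the finitely many polynomials in one formula, and treats all variables at once. It needs no auxiliary field, families of balls, germs or lifting of parameters. The third stage becomes a short application of Neumann's lemma.

The proof of Theorem 1, in §§2–4, uses no earlier elimination of imaginaries. It is the same for dense and discrete value groups and in every residue characteristic, and it needs none of the three hypotheses on $k$.

In §5 we also obtain the second theorem of [HR]. Let $\mathrm{VFA}^{\rm mult}_{0,0}$ be the theory of nontrivially valued $\sigma$-henselian difference fields of residue characteristic $0$ such that:

- each element of $\mathbb Z[\sigma]$ acts on $\Gamma$ as zero or as a monotone bijection;
- $(k,\sigma)\models\mathrm{ACFA}$;
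- $k^\times$ is a pure $\mathbb Z[\sigma]$-submodule of $K^\times/(1+\mathfrak m)$.

**Theorem 2** ([HR, Theorem B]). *The theory $\mathrm{VFA}^{\rm mult}_{0,0}$, with or without an equivariant angular component, eliminates imaginaries in $\mathcal G$.*

The idea of obtaining lattices from valuations on spaces of polynomials comes from [H1, Jo]. The twisting automorphisms and the rectangle argument in §4 also appear in [HR, §5].

### Conventions

We work in $M^{\rm eq}$ for a monster model $M$. "Definable" allows parameters. We assume that $v$ is nontrivial, since otherwise $K=k$ and Theorem 1 is immediate.

Throughout, $A=\operatorname{acl}(A)$ is a small set. We write $K(A)=K\cap A$, and similarly for other sorts. *Conjugate* means conjugate under $\operatorname{Aut}(M/A)$. A definable set with finitely many conjugates is $A$-definable. An $A$-definable subspace of $K^n$ has a basis with entries in $K(A)$, namely its reduced echelon basis.

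## 2. The key proposition

In this section $M$ is any expansion of a valued field in which $\Gamma$ is definably complete and

$$\text{every definable map }k^n\to\Gamma\text{ has finite image.}\tag{$\perp$}$$

A *seminorm* on a finite-dimensional $K$-vector space $V$ is a map $w:V\to\Gamma\cup\{\infty\}$ with
$$w(\lambda y)=v(\lambda)+w(y),\qquad w(y+z)\ge\min\{w(y),w(z)\}.$$
Its *kernel* is the subspace $\{w=\infty\}$. Its *reduction* is the $k$-vector space $\{w\ge0\}/\{w>0\}$. The reduction is finite-dimensional, since lifts of independent vectors are independent.

**Proposition 3.** *Let $X\subseteq K^n$ be nonempty and $A$-definable, and let $P_1,\dots,P_r\in K[x_1,\dots,x_n]$. Let $V_i$ be the smallest finite-dimensional $A$-definable space of polynomials containing $P_i$. Suppose that, for each $i$, the elements of $V_i$ have no common zero in $X$.*

*Then there are $A$-definable seminorms $w_i$ on $V_i$ with $w_i(P_i)<\infty$, and a complete type $p$ over $M$ containing $x\in X$, such that for all $i$ and all $Q\in V_i$,*
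$$w_i(Q)>w_i(P_i)\quad\Longrightarrow\quad p\vdash v(Q(x))>v(P_i(x)).$$

The idea is to minimise the valuations of $P_1,P_2,\dots$ on $X$, one after another. Each minimisation depends only on residual data, so $(\perp)$ controls its effect on the next.

Fix a basis $\mathcal B_i$ of $V_i$ with coefficients in $K(A)$, and put
$$\nu_i(Q,x)=v(Q(x))-\min_{B\in\mathcal B_i}v(B(x))\qquad(Q\in V_i,\ x\in X).$$
For fixed $x$, this is a seminorm taking the value $0$ on some basis vector. For fixed $Q$, it is bounded below by the least valuation of a coordinate of $Q$. Call $Q\in V_i$ *small* at a type $p$ if $p\vdash\nu_i(Q,x)\ge\varepsilon$ for some $\varepsilon\in\Gamma_{>0}$.

Let $w=(w_1,\dots,w_j)$ be $A$-definable seminorms on $V_1,\dots,V_j$, with unit balls $\Lambda_i=\{w_i\ge0\}$ and reductions $\overline V_i$. Let $S(w)$ be the set of complete types over $M$ containing $x\in X$ and all the formulas
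$$\nu_i(Q,x)>0\qquad(i\le j,\ Q\in V_i,\ w_i(Q)>0).\tag{1}$$
This set is compact and $\operatorname{Aut}(M/A)$-invariant. Moreover,

$$\text{if }p\in S(w)\text{ and }w_i(Q)>0,\text{ then }Q\text{ is small at }p.\tag{2}$$

This is clear if $\Gamma$ is discrete. If $\Gamma$ is dense, apply (1) to $Q/\lambda$, where $0<v(\lambda)<w_i(Q)$.

By (2), the elements of $\Lambda_i$ that are small at $p$ form the preimage of a subspace $Z_i(p)\subseteq\overline V_i$. For $y\in\Lambda_1\times\dots\times\Lambda_j$ put
$$S(w,y)=\{p\in S(w):\text{ no }y_i\text{ is small at }p\}.$$
This is the closed subset of $S(w)$ given by the formulas
$$\nu_i(y_i,x)<\varepsilon\qquad(i\le j,\ \varepsilon>0).\tag{3}$$
It depends only on the reductions $\bar y_i\in\overline V_i$.

**Lemma 4.** *Suppose that $S(w,y)\neq\emptyset$ and that, for each $i$ separately, $y_i'$ is conjugate to $y_i$. Then $S(w,y')\ne\emptyset$.*

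*Proof.* Put $Z(p)=\prod_i Z_i(p)$. Smallness of a given polynomial is an open condition on a type, and $Z(p)$ has a finite basis. Hence $\{q\in S(w):Z(q)\supseteq Z(p)\}$ is an open neighbourhood of $p$. Finitely many of these neighbourhoods cover $S(w)$, so the family $\{Z(q):q\in S(w)\}$ has only finitely many minimal members. They are definable and are permuted by $\operatorname{Aut}(M/A)$, so each is $A$-definable.

Take $p\in S(w,y)$, and choose $q\in S(w)$ with $Z(q)\subseteq Z(p)$ minimal. Then $\bar y_i\notin Z_i(q)$. Since $Z_i(q)$ is $A$-definable, also $\bar y_i'\notin Z_i(q)$. Thus $q\in S(w,y')$. ∎

*Proof of Proposition 3.* We may multiply the $P_i$ by nonzero scalars. By induction on $j$, we find $A$-definable seminorms $w=(w_1,\dots,w_j)$ and rescale $P=(P_1,\dots,P_j)$ so that
$$w_i(P_i)=0\ \ (i\le j)\qquad\text{and}\qquad S(w,P)\ne\emptyset .$$
For $j=r$ this proves the proposition. Indeed, at any $p\in S(w,P)$, every $Q$ with $w_i(Q)>0$ is small by (2), while $P_i$ is not.

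The case $j=0$ holds because $X\ne\emptyset$. Suppose that $w$ has been found for $j$. For $y\in\prod_{i\le j}\Lambda_i$ and $Q\in V_{j+1}$, put
$$\omega_y(Q)=\sup\{\gamma\in\Gamma:\text{ every }p\in S(w,y)\text{ contains }\nu_{j+1}(Q,x)\ge\gamma\}.$$

The condition in braces is $A$-definable in $(y,Q,\gamma)$. By compactness, it says that finitely many of the formulas (1) and (3) imply the inequality on $X$. One $\varepsilon$ suffices in (3). In (1), $\dim V_i$ formulas suffice for each $i$, because a finitely generated $\mathcal O$-submodule of $V_i$ is generated by $\dim V_i$ elements. So we can quantify over the parameters of these formulas.

The set in braces is a nonempty initial segment of $\Gamma$. By definable completeness its supremum exists in $\Gamma\cup\{\infty\}$. Since each $\nu_{j+1}(\cdot,x)$ is a seminorm, $(\omega_y)_y$ is an $A$-definable family of seminorms. For fixed $Q$, the map $y\mapsto\omega_y(Q)$ factors through $\prod_i\overline V_i$, so it has finite image by $(\perp)$.

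Consider the finitely many values of $y\mapsto\omega_y(P_{j+1})$. By saturation, each value not attained at a conjugate of $P$ is excluded by a formula of $\operatorname{tp}(P/A)$. So there is an $A$-definable set $Y$, with $P\in Y\subseteq\prod_i\Lambda_i$, such that every value attained on $Y$ is attained at a conjugate of $P$. Define
$$w_{j+1}(Q)=\min_{y\in Y}\omega_y(Q).$$
This is an $A$-definable seminorm.

Any type in $S(w,P)$ contains $\nu_{j+1}(B,x)=0$ for some $B\in\mathcal B_{j+1}$, and then $w_{j+1}(B)\le0$. So the kernel of $w_{j+1}$ is a proper $A$-definable subspace of $V_{j+1}$. By minimality of $V_{j+1}$, it does not contain $P_{j+1}$. Rescale so that $w_{j+1}(P_{j+1})=0$.

By the choice of $Y$, there is a conjugate $y$ of $P$ with $\omega_y(P_{j+1})=0$. For each $\varepsilon>0$, some type in $S(w,y)$ therefore contains $\nu_{j+1}(P_{j+1},x)<\varepsilon$. By compactness, one type $p\in S(w,y)$ does so for all $\varepsilon$. Also, if $w_{j+1}(Q)>0$, then $\omega_y(Q)>0$, so $p\vdash\nu_{j+1}(Q,x)>0$. Hence
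$$p\in S\big((w,w_{j+1}),(y,P_{j+1})\big).$$
By Lemma 4, this set remains nonempty when $y$ is replaced by $P$. This completes the induction. ∎

## 3. Standard consequences of quantifier elimination

Now let $M$ be as in Theorem 1. Put $\mathrm{RV}_\ell=K^\times/(1+\ell\mathfrak m)$, with quotient map $\mathrm{rv}_\ell$ and $\mathrm{rv}_\ell(0)=0$. Let $\mathcal R$ be the structure consisting of:

- the monoids $\mathrm{RV}_\ell\cup\{0\}$ and the rings $R_\ell$, with their transition maps;
- the ordered group $\Gamma$ and the valuation maps $\mathrm{RV}_\ell\to\Gamma$;
- the maps $\mathrm{res}_\ell:\mathrm{rv}_\ell(x)\mapsto x+\ell\mathfrak m$, for $x\in\mathcal O$;
- the extra structure on $k$ and $\Gamma$, and the angular components if present.

The usual partial addition on $\mathrm{RV}_\ell$ is definable in $\mathcal R$: divide by a term of least valuation and add residues. Note that $\mathrm{res}_\ell(\xi)=0$ when $v(\xi)>v(\ell)$.

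**Fact 5** (Basarab [Ba]; see [Fl, §4], and [Ri, §1] for enrichments). *Uniformly in henselian fields of characteristic $0$ with such structure, every formula in field variables $x$ and $\mathcal R$-variables $\eta$ is equivalent to one of the form*
$$\psi(\mathrm{rv}_\ell(P_1(x)),\dots,\mathrm{rv}_\ell(P_r(x)),\eta),$$
*where $P_i\in\mathbb Z[x]$ and $\psi$ is a formula of $\mathcal R$.*

We also use three classical facts.

- A sufficiently saturated module is pure-injective [Pr].
- Every valued field has a maximal immediate extension, which is henselian and spherically complete [Ka].
- Neumann's lemma [Ne], combined with compactness: if $B,C$ are small and $C\cap A=\emptyset$, then some conjugate of $B$ is disjoint from $C$.

**Lemma 6.**

(a) *Every definable subset of $R_\ell^m\times\Gamma^n$ is a finite union of products $U\times G$, where $U$ is definable with parameters from the residue rings and $G$ is definable in $\Gamma$. In particular, $(\perp)$ holds.*

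(b) *$\Gamma/\Gamma(A)$ is a $\mathbb Q$-vector space.*

(c) *The unit ball of a definable seminorm $w$ on $K^n$ with zero kernel is a lattice.*

*Proof.* (a) There are compatible splittings $\mathrm{RV}_\ell\cong R_\ell^\times\times\Gamma$. Use the angular components if they are present. Otherwise split $K^\times\to\Gamma$, using that $\Gamma$ is torsion-free and $\mathcal O^\times$ is pure-injective.

In these coordinates $\mathrm{res}_\ell(a,\gamma)=a\cdot\mathrm{res}_\ell(1,\gamma)$, and the last factor is nonzero for only finitely many $\gamma$. So $\mathcal R$ is definable, with parameters, in the disjoint union of $\Gamma$ and the system of residue rings. Definable sets in a disjoint union are finite unions of products. Now apply Fact 5.

(b) The quotient is torsion-free because $A$ is definably closed. Given $\gamma$ and $n\ge1$, let $\delta=\sup\{\delta':n\delta'\le\gamma\}$. If $\Gamma$ is dense, then $n\delta=\gamma$. If $\Gamma$ has a least positive element $1$, then $\gamma-n\delta\in\{0,\dots,n-1\}\subseteq\Gamma(A)$.

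(c) By finite ramification, a maximal immediate extension has the same $\mathcal R$, so it is an elementary extension by Fact 5. The claim about $w$ is first-order. We may therefore assume that $K$ is spherically complete.

We build a basis with $w(\sum\lambda_ib_i)=\min v(\lambda_i)$. Suppose that a subspace $W$ has such a basis, and let $y\notin W$. Then $W$ is spherically complete, so the nested balls
$$\{z'\in W:w(y-z')\ge w(y-z)\}\qquad(z\in W)$$
have a common point $z_0$. The vector $y-z_0$ maximises $w$ on $y+W$. Rescaled to have value $0$, it extends the basis. ∎

## 4. Proof of Theorem 1

Let $e$ be an imaginary and $A=\operatorname{acl}(e)$. Let $\mathcal L$ be the union of $K(A)$ and all the modules $s/\ell\mathfrak ms$, for lattices $s\in A$ and $\ell\ge1$.

The set $\mathcal L$ contains every $R_\ell$. It also contains every $\mathrm{rv}_\ell(x)$ with $v(x)\in\Gamma(A)$, since this is the class of $x$ in $x\mathcal O/\ell\mathfrak mx$.

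### Step 1: $e\in\operatorname{dcl}(\mathcal L\cup\mathrm{RV}_\ell)$ for some $\ell$

Write $e=f(a)$, where $f$ is $\emptyset$-definable and $a\in K^n$. By Fact 5, the set $X=f^{-1}(e)$ is defined by a formula
$$\psi(\mathrm{rv}_\ell(P_1(x)),\dots,\mathrm{rv}_\ell(P_r(x))),$$
where $P_i\in K[x]$ and $\psi$ has no parameters.

Define $V_i$ as in Proposition 3. Choose a nonempty $A$-definable set $X_0\subseteq X$ on which each $V_i$ either vanishes identically or has no common zero. Apply Proposition 3 to $X_0$ and the indices of the second kind, obtaining seminorms $w_i$ and a type $p$.

Let $b$ list the coefficients of bases of all the $V_i$, taken with coefficients in $K(A)$. For $i$ of the second kind, choose the basis to extend a basis of $\ker w_i$. It then identifies $V_i/\ker w_i$ with some $K^{n_i}$. By Lemma 6(c), the unit ball becomes a lattice $s_i\in A$. Write $P_i=\lambda_iP_i'$ with $w_i(P_i')=0$. Let $u_i$ be the class of $P_i'$ in $s_i/\ell\mathfrak ms_i$, and let $\xi_i=\mathrm{rv}_\ell(\lambda_i)$.

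Suppose that $g\in\operatorname{Aut}(M)$ fixes $b$ and all the $s_i,u_i,\xi_i$. For $i$ of the second kind,
$$w_i(gP_i'-P_i')>v(\ell)\qquad\text{and}\qquad v(g\lambda_i-\lambda_i)>v(\lambda_i)+v(\ell).$$
Hence $w_i\big((gP_i-P_i)/\ell\big)>w_i(P_i)$, and Proposition 3 gives
$$p\vdash\mathrm{rv}_\ell\big((gP_i)(x)\big)=\mathrm{rv}_\ell(P_i(x)).$$
The same holds for $i$ of the first kind, because $gP_i\in V_i$ and both sides are $0$. So $p$ contains both $x\in X$ and $x\in gX$. Thus $f^{-1}(e)$ meets $f^{-1}(ge)$, and $ge=e$. This proves Step 1.

### Step 2: $e\in\operatorname{dcl}(\mathcal L\cup\Gamma)$

With angular components this is immediate, since $\mathrm{RV}_\ell\cong R_\ell^\times\times\Gamma$ without parameters. Suppose that there are none.

Choose $\zeta_1,\dots,\zeta_m\in\mathrm{RV}_\ell$ whose valuations are linearly independent modulo $\Gamma(A)$ and such that each $v(\xi_i)$ lies in $\Gamma(A)+\sum_j\mathbb Zv(\zeta_j)$. To do so, take a basis of the span of the $v(\xi_i)$ in $\Gamma/\Gamma(A)$ and divide it by a common denominator. Each $\xi_i$ is then a monomial in $\zeta$ times an element of $\mathcal L$. So
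$$e=h(u,\zeta)$$
for some $\emptyset$-definable $h$ and some tuple $u$ from $\mathcal L$.

Take a small model $N$ with $A\subseteq N^{\rm eq}$. By Neumann's lemma, we may choose it to contain no nonzero $\mathbb Z$-linear combination of the $v(\zeta_j)$. These valuations are then independent in the $\mathbb Q$-vector space $\Gamma/\Gamma(N)$.

Let $t_1,\dots,t_m\in\mathcal O^\times$ be $n$-th powers for every $n\geq 1$. By saturation, each $t_j$ is the image of $1$ under a homomorphism $\mathbb Q\to\mathcal O^\times$. Hence there is a homomorphism $\chi:\Gamma\to\mathcal O^\times$, trivial on $\Gamma(N)$, with $\chi(v(\zeta_j))=t_j$.

Define $\tau(\xi)=\chi(v(\xi))\,\xi$ on every $\mathrm{RV}_{\ell'}$, and let $\tau$ be the identity on $\Gamma$ and the residue rings. This is an automorphism of $\mathcal R$. In particular, it respects $\mathrm{res}_{\ell'}$ because $[0,v(\ell')]\subseteq\Gamma(N)$. It fixes $\mathcal R(N)$ pointwise, so $\mathrm{id}_{K(N)}\cup\tau$ is elementary by Fact 5.

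Every lattice in $A$ has a basis in $N$. So both $e$ and $u$ are definable over $K(N)$ and the residue rings. Applying our elementary map to the statement $h(u,\zeta)=e$ therefore gives
$$h(u,t\zeta)=e,$$
where products are taken coordinatewise. By compactness, there is one $n\geq 1$ such that
$$h(u,t^n\zeta)=e\qquad\text{for all }t\in(\mathcal O^\times)^m.$$

By Lemma 6(b), we can write $\zeta=\eta\theta^n$ with every $v(\eta_j)\in\Gamma(A)$. Then $e=h(u,\eta\theta'^n)$ for every $\theta'$ with $v(\theta')=v(\theta)$. Thus $e\in\operatorname{dcl}(u,\eta,v(\theta))$, which proves Step 2.

### Step 3: parameters in $A$

Lift the finitely many module elements involved to a common level $\ell$, and take the direct sum $s\in A$ of their lattices. With new notation, Step 2 says that
$$e=h(u,\gamma),\qquad u\in s/\ell\mathfrak ms,\quad\gamma\in\Gamma^m,$$
where $h$ is definable over $K(A)\cup\{s\}$.

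The set $Y=h^{-1}(e)\subseteq(s/\ell\mathfrak ms)\times\Gamma^m$ is $A$-definable. By Lemma 6(a), it has only finitely many distinct fibres $Y_{u'}\subseteq\Gamma^m$. Hence
$$G=Y_u\qquad\text{and}\qquad U=\{u':Y_{u'}=G\}$$
are $A$-definable. The function $h$ has the constant value $e$ on the nonempty set $U\times G$. Writing $\ulcorner\cdot\urcorner$ for canonical parameters, we obtain
$$e\in\operatorname{dcl}\big(K(A),\,s,\,\ulcorner U\urcorner,\,\ulcorner G\urcorner\big),\tag{4}$$
and all these parameters lie in $A$.

By Lemma 6(a), $G$ is coded in $\Gamma^{\rm eq}$. By the same lemma, in a basis of $s$ the set $U$ is definable with parameters from some $R_{\ell'}$, where $\ell\mid\ell'$. So its preimage in $s/\ell'\mathfrak ms$ is definable in the structure $(R_{\ell'},s/\ell'\mathfrak ms)$. Its code in that structure gives an element of $R^{\rm leq}$ interdefinable with $(s,\ulcorner U\urcorner)$. Theorem 1 follows from (4). ∎

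## 5. Proof of Theorem 2

Let $M\models\mathrm{VFA}^{\rm mult}_{0,0}$. We may take $\ell=1$ throughout, and we write $\mathrm{RV}=\mathrm{RV}_1$. We use the following published results.

- Fact 5 holds for $\sigma$-henselian fields of residue characteristic $0$, with $\sigma$ added to $\mathcal R$ and with polynomials in $x,\sigma x,\dots,\sigma^dx$. Also, $\sigma$ extends to a maximal immediate extension, which is again $\sigma$-henselian [DO, Ri].
- ACFA is the model companion of difference fields and eliminates imaginaries. An algebraically closed subfield $E=\sigma E$ of a model is definably closed, and its automorphisms commuting with $\sigma$ are elementary [CH, §1].
- Algebraically closed valued fields eliminate imaginaries in $\mathcal G$ [HHM].

The last result applies to the valued field underlying $M$. That field is henselian of residue characteristic $0$, with $k$ algebraically closed and $\Gamma$ divisible, so it is algebraically closed.

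### Reduction to a residual vector space

Let $I\subseteq\mathbb Z[\sigma]$ be the annihilator of $\Gamma$, a finitely generated prime ideal. Put $D=\mathbb Z[\sigma]/I$ and $F=\operatorname{Frac}D$. Then $\Gamma$ is an ordered $F$-vector space. Such a space is o-minimal and eliminates imaginaries.

Purity and pure-injectivity give a $\sigma$-equivariant splitting $\mathrm{RV}\cong k^\times\times\Gamma$. If there is an angular component, we use the splitting it defines. So Lemma 6(a) holds with $U$ definable in $(k,\sigma)$ and $G$ definable in the ordered vector space $\Gamma$. Lemma 6(c) has the same proof, and $\Gamma/\Gamma(A)$ is an $F$-vector space.

Now follow §4 with two changes.

- In Step 1, apply Proposition 3 to the image of $X$ under $x\mapsto(x,\sigma x,\dots,\sigma^dx)$.
- In Step 2, replace $\mathbb Z$ and $\mathbb Q$ by $D$ and $F$, and let $n$ range over $D\setminus\{0\}$. Choose $\zeta,\theta,\theta'$ in the definable submodule $\mathrm{RV}[I]$ killed by $I$, and replace $\mathcal O^\times$ by $k^\times[I]$. By the splitting, $\mathrm{RV}[I]\to\Gamma$ is onto with kernel $k^\times[I]$. The map $\chi$ is now $D$-linear, so $\tau$ commutes with $\sigma$.

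We again obtain (4), with $G$ coded in $\Gamma$. The group $\Gamma$ is a geometric sort, being the set of lattices in $K$. The next lemma therefore gives weak elimination of imaginaries in $\mathcal G$. Finite sets of tuples from $\mathcal G$ are coded in $\mathcal G$ by [HHM], so Theorem 2 follows.

**Lemma 7.** *If $s\in A$ is a lattice, then every $A$-definable subset $U$ of $V=s/\mathfrak ms$ is $\mathcal G(A)$-definable.*

The proof writes $U$ in a generic basis. The role of flags and roots comes from [H2], and the use of leading terms to distinguish the points of a finite set comes from [HK].

*Proof.* Put $H=\operatorname{Aut}(M/\mathcal G(A))$ and $H_A=\operatorname{Aut}(M/A)\le H$. We must show that $H$ fixes $U$.

**A generic basis.** Let $n=\dim V$, and let $\Lambda\subseteq K^{n^2}$ be the direct sum of $n$ copies of the dual lattice of $s$. Put $Y_j=\sigma^j\Lambda/\mathfrak m\sigma^j\Lambda$ and
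$$E_0=\operatorname{Frac}\operatorname{Sym}_k\Big(\bigoplus_{j\in\mathbb Z}Y_j\Big).$$
The group $H$ and the map $\sigma$ act on $E_0$, and these actions commute. Since $Y_0$ is the dual of $V^n$, the field $E_0$ contains the function field of $V^n$. The generic point $\beta$ of $V^n$ is a basis of $V\otimes E_0$ fixed by $H$.

**Extending the actions to $E=E_0^{\rm alg}$.** Choose a triangular basis $(b_i)$ of $\Lambda$, so that the last nonzero coordinate $a_i$ of $b_i$ is in position $i$. The value $v(a_i)$ is determined by $\Lambda$, so it lies in $\Gamma(A)$. Let $y_{j,i}\in Y_j$ be the class of $\sigma^jb_i$. For $g\in H$,
$$g\,y_{j,i}\in\operatorname{res}\big(\sigma^j(ga_i/a_i)\big)\,y_{j,i}+\sum_{i'<i}k\,y_{j,i'}.\tag{5}$$

Let $\Delta$ be the free abelian group on symbols $\delta_{j,i}$. Order it lexicographically, with $\delta_{j,i}\gg\delta_{j',i'}>0$ when $(j,i)$ precedes $(j',i')$ lexicographically. Give $E_0$ the valuation $\mu$ that is trivial on $k$ and has $\mu(y_{j,i})=\delta_{j,i}$. By (5), $H$ preserves $\mu$. The map $\sigma$ preserves the valuation ring and shifts the $\delta_{j,i}$. Extend $\mu$ to $E$. Its residue field is $k$ and its value group is $\Delta_{\mathbb Q}=\Delta\otimes\mathbb Q$.

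Let $\rho:\Delta_{\mathbb Q}\to\Gamma(A)$ be the $\mathbb Q$-linear map with $\rho(\delta_{j,i})=v(\sigma^ja_i)$, and put
$$W=\{(\xi,\delta)\in\mathrm{RV}\times\Delta_{\mathbb Q}:v(\xi)=\rho(\delta)\}.$$
Let $H$ act on the first coordinate, and $\sigma$ on both. Write $\mathrm{RV}(E_0)$ and $\mathrm{RV}(E)$ for the leading-term groups of $\mu$. By (5), the assignment
$$\mathrm{rv}_\mu(y_{j,i})\mapsto(\mathrm{rv}(\sigma^ja_i),\delta_{j,i})$$
defines an equivariant embedding $\mathrm{RV}(E_0)\to W$ over $k^\times$.

The group $W$ is an extension of $\Delta_{\mathbb Q}$ by $k^\times$, so it is divisible. The embedding therefore extends to a homomorphism $\mathrm{RV}(E)\to W$. This is an isomorphism, as it induces the identity on $k^\times$ and on $\Delta_{\mathbb Q}$. We thus have commuting actions of $H$ and $\sigma$ on $\mathrm{RV}(E)$.

Every valued field automorphism of $E_0$ extends to $(E,\mu)$. By tame ramification theory [EP, Ch. 5], the natural maps give isomorphisms
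$$\operatorname{Aut}\big((E,\mu)/E_0\big)\cong\operatorname{Hom}(\Delta_{\mathbb Q}/\Delta,k^\times)\cong\operatorname{Aut}\big(\mathrm{RV}(E)/\mathrm{RV}(E_0)\big).$$
So each of our automorphisms of $E_0$ has a unique extension to $(E,\mu)$ with the prescribed action on $\mathrm{RV}(E)$. By uniqueness, these extensions define commuting actions of $H$ and $\sigma$ on $E$.

**Every $c\in E$ fixed by $H_A$ is fixed by $H$.** First suppose that $c\in E_0$. Then $c$ is a rational function on a finite product of duals of the $Y_j$. Its graph is definable in the pure valued field, so it has a code in $\mathcal G$ by [HHM]. This code is fixed by $H_A$, so it lies in $\mathcal G(A)$. Hence $H$ fixes $c$.

For general $c$, it follows that $H$ fixes the minimal polynomial of $c$ over $E_0$, and permutes its roots. For distinct roots $c',c''$, the element $\mathrm{rv}_\mu(c'-c'')=(\xi,\delta)\in W$ has finite $H_A$-orbit. So $\xi\in\mathcal G(A)$, and $H$ fixes $(\xi,\delta)$.

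Suppose that $g\in H$ moves $c$, with period $d$. Then the $d$ differences $g^{i+1}c-g^ic$, for $0\le i<d$, have the same nonzero leading term. Their sum is zero, which is impossible in residue characteristic $0$.

**Conclusion.** Embed $(E,\sigma)$ in a sufficiently saturated and homogeneous model $k'$ of ACFA, so that $k\preceq k'$. In the basis $\beta$, the set $U(k')\subseteq V\otimes k'$ becomes an $E_0$-definable subset of $k'^n$. Its canonical parameter is a tuple $c$ from $E$.

Each $g\in H$ acts elementarily on $E$ and fixes $\beta$. Hence $gc=c$ if and only if $gU=U$. Since $H_A$ fixes $U$, it fixes $c$. Therefore $H$ fixes $c$, and so it fixes $U$. ∎

## Appendix: the definition of linear imaginaries

In §6.1 of the arXiv version of [HR], the sort $X$ in the definition of $R^{\rm leq}$ is restricted to quotients of the module sort itself. Rideau-Kikuchi and Vicaría note that this restriction appears to be incorrect and drop it [RKV, §1.2], as we have done.

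If the equivalence relation may be defined in the valued field, the restriction is harmless: a tuple of vectors is one vector in the reduction of a direct sum of lattices. If it must be defined in the module language, the restriction makes the statement false. Here is an example.

Let $k_0\subset k$ be algebraically closed fields of characteristic $0$, with $k/k_0$ of infinite transcendence degree, and name $k_0$ by a predicate. This pair eliminates $\exists^\infty$ [Po]. The group $J=\operatorname{Aut}(k/k_0)$ acts coefficientwise on $K=k((t^{\mathbb Q}))$. Fix $a\in k\setminus k_0$, let $e$ code the set $\mathrm{PGL}_2(k_0)\cdot a$, and let $J_e$ be its stabiliser.

For $b\in k\setminus k_0$, the coset $bk_0^\times$ has infinite $J_e$-orbit. This is clear if $b$ is transcendental over $k_0(a)$. Otherwise $b$ is a nonconstant algebraic function of $a$. Its zeros lie over a finite nonempty subset of $\mathbb P^1(k_0)$, and $J_e$ acts transitively on $\mathbb P^1(k_0)$.

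An equivalence relation on $k^n$ that is $\emptyset$-definable in the module language is invariant under $\mathrm{GL}_n(k)$ and $J$. So, on nonzero vectors, it either has one class or is the orbit relation of a $J$-invariant subgroup $C\le k^\times$. Such a subgroup equals $k^\times$ or lies in $k_0^\times$. Also, each lattice has a unique upper triangular basis matrix with diagonal entries $t^{\gamma_i}$ and with the other entries of row $i$ supported below $\gamma_i$.

Consequently, an element of $K$, of $\Gamma^{\rm eq}$, or of a restricted linear sort is described $J$-equivariantly by $J$-fixed data, a family of elements of $k$, and at most one coset $bC$ with $C\le k_0^\times$. If it is algebraic over $e$, all these data have finite $J_e$-orbits. They then come from $k_0$ and are fixed by $J$. But $J$ moves $e$, so $e$ is not definable over such elements.
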